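\documentclass[1p]{elsarticle}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newproof{pf}{Proof}

\begin{document}
\title{An elementary construction of asymptotically optimal neighbour sum distinguishing total colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple graph of maximum degree $\Delta$, and let $\chi''_{\Sigma}(G)$ be the least $k$ for which $G$ has a proper total colouring from $\{1,\ldots,k\}$ such that adjacent vertices get different sums of their own and incident colours. Pil\'sniak and Wo\'zniak conjectured that $\chi''_{\Sigma}(G)\leq\Delta+3$. Przyby{\l}o confirmed this asymptotically by proving that $\chi''_{\Sigma}(G)\leq\Delta+139\Delta^{5/6}\ln^{1/6}\Delta$ for large $\Delta$. We give a short deterministic proof of this inequality, valid for every $\Delta\geq2$, which in fact yields $\Delta+(10+o(1))\Delta^{2/3}$. It consists of greedy choices and Vizing's theorem, and uses neither the probabilistic method nor any earlier bound on the total chromatic number. In the final remarks we show that iterating the construction, and invoking the theorem of Molloy and Reed, gives $\Delta+O(\log^2\Delta)$.
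\end{abstract}

\maketitle

\section{Introduction}

\subsection{Origins}
No graph on two or more vertices has pairwise different degrees, but the vertices can usually be told apart once the edges are weighted and each degree is replaced by the sum of the incident weights. This is the idea behind the \emph{irregularity strength} of Chartrand et al.~\cite{Chartrand}. Karo\'nski, {\L}uczak and Thomason~\cite{KLT} asked only that \emph{adjacent} vertices get different sums. Their \emph{1--2--3 Conjecture}, that the weights $1,2,3$ suffice in the absence of isolated edges, has been proved by Keusch~\cite{Keusch}. Flandrin et al.~\cite{Flandrin} required in addition that the weights form a proper edge colouring, and Przyby{\l}o~\cite{PrzEdge} showed that $(1+o(1))\Delta$ colours are then enough, where $\Delta$ is the maximum degree. This paper concerns the total version of the last problem. All graphs are finite and simple.

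\subsection{Total Colouring Conjecture}
A colouring of the vertices and edges of $G$ is a \emph{proper total colouring} if any two adjacent or incident elements have different colours. The least possible number of colours, $\chi''(G)$, is at least $\Delta+1$, and the \emph{Total Colouring Conjecture} of Behzad~\cite{Behzad} and Vizing~\cite{Vizing68} asserts that it is at most $\Delta+2$. Hind~\cite{Hind} proved that $\chi''(G)\leq\Delta+O(\sqrt{\Delta})$, and a long probabilistic argument of Molloy and Reed gives the following.

\begin{theorem}[\cite{MR}]\label{ThMR}
If $\Delta$ is sufficiently large, then $\chi''(G)\leq\Delta+10^{26}$.
\end{theorem}

Stronger bounds were announced in 2026, see~\cite{MathWorld}. The proof of our main result needs none of these statements.

\subsection{Main Objective and Tools}
For a total colouring $c:V\cup E\to\{1,\ldots,k\}$ of $G=(V,E)$, the \emph{weighted degree} of a vertex $v$ is
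$$s(v):=c(v)+\sum_{u\in N(v)}c(uv).$$
We call $c$ \emph{neighbour sum distinguishing} if $s(u)\neq s(v)$ for all $uv\in E$, and write $\chi''_{\Sigma}(G)$ for the least $k$ admitting a proper total colouring of this kind.

\begin{conjecture}[Pil\'sniak and Wo\'zniak~\cite{PW}]\label{ConPW}
Every graph $G$ satisfies $\chi''_{\Sigma}(G)\leq\Delta+3$.
\end{conjecture}

Our objective is a simple proof of the asymptotic form of this conjecture.

\begin{theorem}[Przyby{\l}o~\cite{PrzTotal}]\label{ThPrz}
If $\Delta$ is sufficiently large, then
$$\chi''_{\Sigma}(G)\leq\Delta+139\Delta^{\frac56}\ln^{\frac16}\Delta.$$
\end{theorem}

The original proof combines Theorem~\ref{ThMR} with a biased random colouring. Loeb, Przyby{\l}o and Tang~\cite{LPT} obtained the bound with $50$ in place of $139$ by a similar random construction and a list edge colouring theorem of Molloy and Reed. The simplest earlier proof known to us is in a later note of Przyby{\l}o~\cite{PrzNote}, which gives $\Delta+95\sqrt{\Delta}$ and also covers edge colourings. It starts from Theorem~\ref{ThMR}, selects two random subgraphs using the Local Lemma and the Chernoff Bound, and runs an algorithm in the style of Kalkowski, Karo\'nski and Pfender~\cite{KKP}. Vertices of small degree, and the last two vertices of each component of the recoloured subgraph, are treated separately there.

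The proof below has no random step and no exceptional vertices, and its only external tool is the following.

\begin{theorem}[\textbf{Vizing's Theorem}~\cite{Vizing64}]
A graph of maximum degree at most $D$ has a proper edge colouring with $D+1$ colours.
\end{theorem}

Several ingredients have precedents. A sparse subgraph is recoloured with unused colours in~\cite{PrzTotal,PrzNote}. Przyby{\l}o and Wei~\cite{PrzWei}, working on irregularity strength, fix most weighted degrees by means of edges leading to a small random set of vertices, which is treated last. Separating classes of vertices by residues of their sums goes back at least to~\cite{KLT}. The two lemmas of Section~\ref{SecLemmas} are essentially known as well. The main new point is that the set treated last can be chosen greedily, and can then be finished using vertex colours alone.

\section{General Proof Idea}
We start from a proper total colouring and greedily pick a set $U$ of vertices. Each vertex of $U$ has few earlier neighbours in $U$, while each vertex outside $U$ has many neighbours in $U$. Every vertex outside $U$ then recolours some of its edges to $U$ with new colours. This gives it more than $\Delta$ possible \emph{even} weighted degrees, so it can avoid those of its neighbours, and it disturbs only vertices of $U$. Finally, every vertex of $U$ takes a new colour that makes its weighted degree \emph{odd}. It has to avoid only the weighted degrees of its few earlier neighbours in $U$, so few new colours are needed.

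\section{Main Combinatorial Lemmas}\label{SecLemmas}
The first lemma is a standard consequence of Vizing's Theorem; see~\cite{HK} for sharper statements.

\begin{lemma}\label{LemSplit}
For every graph $F$ and integer $p\geq1$, the edges of $F$ can be partitioned into $p+1$ (possibly empty) classes so that each vertex $v$ is incident with at most $\lceil d_F(v)/p\rceil$ edges of each class.
\end{lemma}

\begin{pf}
Replace each vertex $v$ by $\lceil d_F(v)/p\rceil$ copies and share the edges at $v$ among them, at most $p$ to each. The resulting graph is simple and has maximum degree at most $p$. Take the classes of a proper colouring of its edges with $p+1$ colours.\qed
\end{pf}

The second is a counting argument used by Bonamy and Przyby{\l}o~\cite{BP}.

\begin{lemma}\label{LemSums}
Let $k,\ell\geq1$, and let $A_1,\ldots,A_k$ be finite sets of integers, each of size at least $k+\ell$. Then the sums $x_1+\cdots+x_k$ with pairwise distinct $x_i\in A_i$ take more than $k\ell$ values.
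\end{lemma}

\begin{pf}
For $i=1,\ldots,k$ in turn, let $x_i$ be the least element of $A_i\setminus\{x_1,\ldots,x_{i-1}\}$. Then, for $i=k,\ldots,1$ in turn, move $x_i$ step by step up to the largest element of the current set $A_i\setminus\{x_j:j\neq i\}$. This set has more than $\ell$ elements, and $x_i$ starts at the least of them because $x_1,\ldots,x_{i-1}$ have not moved yet. So the sum increases at least $k\ell$ times, and its terms stay distinct.\qed
\end{pf}

\section{Main Result}
\begin{theorem}\label{ThMain}
If $G$ is a graph of maximum degree $\Delta\geq1$ and $q=\lceil\Delta^{1/3}\rceil$, then
$$\chi''_{\Sigma}(G)\leq\Delta+10q^2+9q+8.$$
\end{theorem}

Since $q\leq2\Delta^{1/3}$, we have $10q^2+9q+8\leq27q^2\leq108\Delta^{2/3}$. Since also $139\ln^{1/6}2>108$, the inequality of Theorem~\ref{ThPrz} follows for every $\Delta\geq2$.

\section{Proof of the Main Result}
Let $G=(V,E)$, and note that $\Delta\leq q^3$.

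\subsection{Preliminary Proper Total Colouring}\label{SecProper}
Put $r=q+3$, $b=\lceil\Delta/q\rceil+r$ and $K=rb$. Since $q\lceil\Delta/q\rceil\leq\Delta+q-1$ and $\lceil\Delta/q\rceil\leq q^2$, we have
\begin{equation}\label{EqK}
\Delta<K\leq\Delta+4q^2+7q+8.
\end{equation}
Divide $\{1,\ldots,K\}$ into \emph{palettes} $P_1,\ldots,P_r$ of size $b$. Colour the vertices properly from $\{1,\ldots,K\}$ by the greedy algorithm, and let $V_i$ be the set of vertices with colours in $P_i$.

For all $i\leq j$, apply Lemma~\ref{LemSplit} with $p=q$ to the graph formed by the edges with one end in $V_i$ and the other in $V_j$. Assign its $q+1=r-2$ classes to distinct palettes other than $P_i$ and $P_j$. A vertex with $d_j$ neighbours in $V_j$, $j=1,\ldots,r$, is then incident with at most
$$\sum_{j=1}^r\left\lceil\frac{d_j}{q}\right\rceil<\frac{\Delta}{q}+r\leq b$$
edges assigned to any one palette. By Vizing's Theorem, the edges assigned to each palette can be properly coloured from that palette. No edge uses the palette of either of its ends, so we obtain a proper total colouring of $G$ from $\{1,\ldots,K\}$.

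\subsection{Choice of the Elements to be Recoloured}
Go through the vertices in any order, putting a vertex into $U$ if fewer than $q^2$ of its neighbours are already in $U$, and into $W$ otherwise.

Every $w\in W$ has at least $q^2$ edges to $U$. Choose exactly $q^2$ of them for each $w$, and apply Lemma~\ref{LemSplit} with $p=q^2$ to the graph of all chosen edges. Each $w\in W$ has at most one edge in each of the $q^2+1$ classes, so it misses exactly one class. Each $u\in U$ has at most $\lceil\Delta/q^2\rceil\leq q$ edges in each class. Take the union of $q+1$ classes, and discard one edge at every $w\in W$ that has $q+1$ edges in it. This gives a bipartite graph $H$ between $W$ and $U$ with
\begin{equation}\label{EqH}
d_H(w)=q\quad\mbox{for }w\in W,\qquad d_H(u)\leq q^2+q\quad\mbox{for }u\in U.
\end{equation}

Uncolour the edges of $H$ and the vertices of $U$. Put $m=3q^2+q$. We shall recolour them with the \emph{new} colours $K+1,\ldots,K+2m$, of which $m$ are even and $m$ are odd.

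\subsection{Adjustment of Weighted Degrees}
First process the vertices $w\in W$ one by one. The only undetermined terms of $s(w)$ are the colours of the edges $wu_1,\ldots,wu_q$ of $H$. Prescribe a parity for each of them so that $s(w)$ will be \emph{even}. Let $A_i$ be the set of new colours that have the parity prescribed for $wu_i$ and do not yet appear at $u_i$. By~(\ref{EqH}),
$$|A_i|\geq m-(q^2+q)=2q^2\geq q+q^2.$$
Any choice of distinct colours $c(wu_i)\in A_i$ keeps the colouring proper, and by Lemma~\ref{LemSums} these choices give more than $q^3\geq\Delta$ values of $s(w)$. Take one that differs from the weighted degrees of all previously processed neighbours of $w$. No edge of $H$ has both ends in $W$, so $s(w)$ never changes again.

All edges are now coloured. Process the vertices $u\in U$ in the order in which they entered $U$. Exactly $m$ new colours for $u$ make $s(u)$ \emph{odd}. At most $q^2+q$ of them appear on edges at $u$. Each of the fewer than $q^2$ earlier neighbours $u'\in U$ of $u$ rules out at most two more, namely $c(u')$ and the colour that would give $s(u)=s(u')$. Fewer than $3q^2+q=m$ colours are excluded in total, so we can give $u$ one of the others. This affects no other weighted degree.

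The vertices of $W$ have kept their old colours, so the resulting total colouring is proper. Neighbours within $W$, and neighbours within $U$, have different weighted degrees by construction. A vertex of $W$ and a vertex of $U$ have weighted degrees of different parity. By~(\ref{EqK}), no colour exceeds $K+2m\leq\Delta+10q^2+9q+8$, and Theorem~\ref{ThMain} is proved.\qed

\section{Final remarks}
The second-order term in Theorem~\ref{ThMain} is smaller than those in~\cite{PrzTotal,LPT} but larger than the one in~\cite{PrzNote}. If the choice of $U$ is iterated and the new colours are spread out, the same method improves on the latter too. The following statement is not needed for Theorem~\ref{ThMain}. Its proof also uses K\"onig's theorem~\cite{Konig} that a bipartite graph of maximum degree at most $D$ has a proper edge colouring with $D$ colours.

\begin{proposition}\label{PropLog}
As $\Delta\to\infty$, we have $\chi''_{\Sigma}(G)\leq\chi''(G)+(4+o(1))\log_2^2\Delta$. Hence, by Theorem~\ref{ThMR}, $\chi''_{\Sigma}(G)\leq\Delta+(4+o(1))\log_2^2\Delta$.
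\end{proposition}

\begin{pf}
Let $\Delta$ be large. Define integers $a,k,h$ by $2^{a-1}\leq\Delta<2^a$, $k=a+5$ and $k\leq2^h<2k$. For $j=1,\ldots,k$ put $\delta_j=\min\{2^{j-1},2^{a-2}\}\leq\Delta/2$. The subset sums of $\delta_1,\ldots,\delta_k$ are exactly $0,1,\ldots,2^{a+1}-1$.

Let $U_a=V$. For $i=a-1,\ldots,h$ choose $U_i\subseteq U_{i+1}$ maximising $(2^i-\frac12)|U_i|-|E(G[U_i])|$, and put $W_i=U_{i+1}\setminus U_i$. Removing or adding a single vertex shows that $\Delta(G[U_i])<2^i$ and that each $w\in W_i$ has at least $2^i$ neighbours in $U_i$. (The existence of such sets is a theorem of Favaron~\cite{Favaron}.)

For each $i$, choose exactly $2^i$ edges from every $w\in W_i$ to $U_i$. A vertex of $U_i$ meets fewer than $2^{i+1}$ of them, so it can be split into two vertices of degree at most $2^i$. K\"onig's theorem then labels these edges with $1,\ldots,2^i$ so that each label occurs exactly once at each $w\in W_i$ and at most twice at each vertex of $U_i$. We say that $w$ \emph{owns} its edges to $U_i$ labelled $1,\ldots,k$. For $j\leq k$, let $H_j$ consist of the edges labelled $j$, over all $i$. Then $\Delta(H_j)\leq1+2(a-h)<2a$, so by Vizing's Theorem $H_j$ is a union of $2a$ edge-disjoint matchings.

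For each $j$ and each of these matchings, reserve a pair of colours $\{x,x+\delta_j\}$ with $1\leq x\leq\Delta/2$, so that all $2ak$ pairs are disjoint. This can be done greedily, since fewer than $8ak$ values of $x$ are excluded at any step. There are $\chi''(G)$ unreserved colours in $\{1,\ldots,\chi''(G)+4ak\}$. Colour $G$ totally and properly with them, and then give each edge of each matching the smaller colour of its pair. The colouring is proper, and remains so if any such edges are raised to the larger colour of their pair.

Process the vertices of $W_{a-1},W_{a-2},\ldots,W_h$ in this order. By raising some of the edges it owns, a vertex $w$ can attain $2^{a+1}$ consecutive weighted degrees, of which $2^a>\Delta$ are even. Choose an even one that differs from those of its processed neighbours. The edges owned by $w$ lead to unprocessed vertices, so no earlier choice is disturbed. Finally, recolour the vertices of $U_h$ one by one, using the next $4\cdot2^h$ integers. Half of these make the weighted degree odd, and each of the fewer than $2^h$ neighbours in $U_h$ rules out at most two. The result is proper and neighbour sum distinguishing, and no colour exceeds $\chi''(G)+4ak+8k$.\qed
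\end{pf}

Both constructions finish by changing vertex colours, so they do not apply as they stand to the edge colouring problem of~\cite{Flandrin}. They also fall short of the following weakening of Conjecture~\ref{ConPW}.

\begin{conjecture}[Przyby{\l}o~\cite{PrzTotal}]
The difference $\chi''_{\Sigma}(G)-\Delta(G)$ is bounded above by an absolute constant.
\end{conjecture}

\end{document}
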